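\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{partone}{Theorem \ref{main} (Main Theorem, Part I)}
\newtheorem*{parttwo}{Theorem \ref{main} (Main Theorem, Part II)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FC}{\mathfrak{F}_{\mathcal{C}}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Surf}{\mathsf{Surf}}
\newcommand{\Ch}{\mathsf{Ch}_k}
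\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Maps}{Maps}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\begin{center}
\textbf{\large Vanishing and Reconstruction\\[0.5ex]
for Finite-Dimensional Differential Graded Modular Functors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Schweigert and Woike associate to every modular category $\cC$ over an algebraically closed field a modular functor $\FC$ with values in chain complexes. We strengthen this existence theorem to a classification. Consider a modular functor with values in non-negatively graded chain complexes whose zeroth homology has a simple vacuum and does not vanish on the sphere. If its values on surfaces with boundary have finite-dimensional homology, then this homology lies in degree zero, and the modular functor is equivalent to $\FC$ for a unique modular category $\cC$.

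In positive degrees, finite-dimensionality is needed only for the disk and for one surface of genus two. It can also be replaced by the requirement that the cylinder category is a linear category. The proof plays two inequalities for the derived fusion square of the vacuum against each other and then compares two decompositions of a torus. Examples show that the classification fails if negative degrees are allowed, or if the homology is only finite-dimensional in each degree.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

A modular functor organizes representations of mapping class groups in a way that is compatible with the gluing of surfaces. Whenever modular functors are built from algebraic data, one wants to know whether the topology remembers these data and whether the axioms leave room for other examples. This article treats both questions for modular functors with values in chain complexes.

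We work over an algebraically closed field $k$ of any characteristic. A \emph{finite category} is a linear category equivalent to the finite-dimensional modules over a finite-dimensional algebra. A \emph{modular category} is a finite category with a ribbon structure and a simple unit $I$ in which every object that double braids trivially with all others is a direct sum of copies of $I$. It need not be semisimple.

The main theorem of Schweigert and Woike \cite[Theorem~3.6]{SW} produces from a modular category $\cC$ a symmetric monoidal functor $\FC$ from labeled surfaces to chain complexes that satisfies excision. Call a surface \emph{bordered} if it has no closed component. On bordered surfaces, $\FC$ is concentrated in degree zero and given by Lyubashenko's conformal blocks \cite[Proposition~2.7]{SW}. On the closed torus, it is the Hochschild complex of $\cC$.

Nothing in the axioms asks for this concentration in degree zero. Already the disk and the cylinder may have homology in many degrees, so one might expect a large supply of differential graded generalizations of modular categories. We show that in non-negative degrees there are no finite ones. A modular functor is \emph{connective} if it has no homology in negative degrees. We call it \emph{normalized} if, in addition, its zeroth homology satisfies the classical axioms: it is finite-dimensional, the vacuum is simple, and the value on the sphere is not zero.

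\begin{partone}
The normalized modular functors whose values on bordered surfaces have finite-dimensional total homology are, up to equivalence, exactly the functors $\FC$ of modular categories $\cC$. The category $\cC$ is unique up to ribbon equivalence.
\end{partone}

Much less than finite-dimensionality on all bordered surfaces is needed.

\begin{parttwo}
A normalized modular functor is equivalent to some $\FC$ as soon as one of the following holds:
\begin{itemize}
\item The disk and the surface of genus two with one boundary circle have finite-dimensional total homology.
\item The disk has homology only in degree zero.
\item The cylinder has homology only in degree zero.
\end{itemize}
\end{parttwo}

The last condition is part of the notion of a modular functor \emph{for} a linear category in \cite[Definition~3.4]{SW}. Hence a finite category carries a normalized modular functor if and only if it underlies a modular category (Corollary~\ref{cor}). Examples~\ref{exmaps} and~\ref{exP1} show that the theorem fails without a finiteness condition on the total homology, and that it fails without connectivity.

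The result is related to earlier work as follows:
\begin{itemize}
\item \emph{Modular functors with values in vector spaces.} In the semisimple case, Etingof and Penneys \cite{EP} proved that modular functors come from modular categories. McRae \cite{Mc} extended their rigidity theorem beyond the semisimple case. Woike \cite[Proposition~5.8]{Wo} showed that a unimodular finite ribbon category with a modular functor is modular. Andersen and Ueno \cite{AU} and, in general, Brochier and Woike \cite{BW} showed that a modular functor is determined by its genus zero part. These results concern the zeroth homology of our functors. We prove the versions that we need in Section~\ref{seczero}, because our axiomatic framework is different, and claim no priority for them.
\item \emph{Derived field theories.} Czenky and Negron \cite{CN} and Negron \cite{Ne} construct three-dimensional field theories with values in complexes. Like \cite{SW}, they start from a modular category. We go in the opposite direction and use no three-dimensional structure.
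\end{itemize}

The main new ingredient is the vanishing of the higher homology, proved in Section~\ref{secvan}. The pair of pants defines a derived fusion product $\odot$. Its unit $U$ is the value on the disk, and $I=H_0U$ is the vacuum. Let $\gamma_n$ be the Frobenius--Perron dimension of $H_n(I\odot I)$. Comparing two filtrations of $I\odot U\odot I$, we bound $n\gamma_n$ in terms of the convolution square of the sequence $\gamma$. The surface of genus two bounds this convolution square in terms of $\gamma$ itself. Together, the two estimates force $U\simeq I$. This argument is inspired by local algebra, in particular by Anick's theorem that Poincar\'e series diverge at their radius of convergence \cite{An} and by the Hochschild homology criteria for smoothness \cite{AV}. A second argument, which uses transversal curves on a torus with two holes, carries the vanishing from the disk to all bordered surfaces. Closed surfaces are treated in Section~\ref{secclosed}.

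One adjustment to the framework of \cite{SW} is necessary: we retain the topology of the diffeomorphism groups. This matters only for closed spheres and tori, and Remark~\ref{remdiff} explains the reason. We therefore include a construction of $\FC$ in this setting.

\subparagraph{Conventions.} We write $\Ch$ for the symmetric monoidal $\infty$-category of chain complexes over $k$, with homological grading. Colimits in $\Ch$ and tensor products over differential graded categories are derived. For tensor categories we follow \cite{EGNO}. The braiding is $c$, the twist is $\theta$, and an object also denotes its identity morphism.

\section{Modular functors and their modules}

\subsection{The category of surfaces}

Surfaces are compact, smooth and oriented. Their boundary circles are parametrized and collared, and each is incoming or outgoing. A connected surface with $p$ incoming and $q$ outgoing circles has \emph{type} $(p,q)$.

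A morphism $\Sigma\to\Sigma'$ in $\Surf$ is a sewing of some outgoing circles of $\Sigma$ to incoming ones, followed by a diffeomorphism to $\Sigma'$ that preserves all the structure. With the usual topology on diffeomorphisms and with disjoint union, $\Surf$ is a symmetric monoidal $\infty$-category. Its homotopy category $h\Surf$ is the surface category of \cite[Section~3.1]{SW}. The spaces of morphisms into $\Sigma'$ are homotopy discrete unless $\Sigma'$ has a closed sphere or torus as a component \cite{EE,ES}.

\subparagraph{Anomalies and labels.} An \emph{anomaly} is a symmetric monoidal category over $h\Surf$, with the same objects, in which the lifts of each morphism form a $k^\times$-torsor. Composition and disjoint union must be equivariant in each argument. We also require a symmetric monoidal section over the bordered surfaces whose components have genus zero. The central extension in \cite{SW} gives an anomaly once its generator is sent to a scalar.

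In genus zero we lift morphisms using the section. Exactly one lift of the sewing of a cylinder onto a given boundary circle is associative, and we use this one. All other lifts will matter only up to a scalar.

Given an anomaly and a set $\fX$, we pull the anomaly back to $\Surf$ and label the boundary circles by elements of $\fX$. Only circles with equal labels may be sewn. We call the resulting $\infty$-category $\cS$, and $\cS^\circ$ is its full subcategory of bordered surfaces.

\subsection{Excision}

Let $M:\cS\to\Ch$ be a symmetric monoidal functor on which $k^\times$ acts by scalars. The cylinders of type $(1,1)$ give the morphism complexes $\cP(P,Q)$ of the \emph{cylinder category} $\cP$, with object set $\fX$. Each $M(\Sigma;-)$ is a $\cP$-module, contravariant at incoming circles and covariant at outgoing ones. If $\Sigma'$ is obtained from $\Sigma$ by sewing one pair of circles, then inserting strings of cylinders gives an augmented semisimplicial object. It induces a map from the homotopy coend
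\begin{equation}\label{exc}
\int_{\mathbb L}^{P\in\cP}M(\Sigma;P,P)\longrightarrow M(\Sigma').
\end{equation}

\begin{definition}[after {\cite[Definition~3.2]{SW}}]
We call $M$ a \emph{modular functor} if $H_*\cP$ has identities and all maps \eqref{exc} are equivalences. An \emph{equivalence} of modular functors is an isomorphism of their anomalies together with an equivalence of symmetric monoidal functors.
\end{definition}

Modular functors on $\cS^\circ$ are defined in the same way. Replacing complexes by vector spaces and homotopy coends by coends gives \emph{linear} modular functors. A modular functor defined in terms of mapping classes pulls back to one in our sense.

\begin{remark}[Diffeomorphisms and mapping classes]\label{remdiff}
Suppose that $M$ is a strict functor to chain complexes that depends only on mapping classes. The two ways of sewing a torus from two cylinders differ by a translation, which is isotopic to the identity. Hence the map \eqref{exc} for the torus factors through the strict quotient of $\bigoplus_P\cP(P,P)$ by commutators, and therefore through the cyclic complex of $\cP$. Excision then forces $HH_*(\cP)\to HC_*(\cP)$ to be injective, so Connes' operator vanishes.

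This fails for the Drinfeld double of $\mathbb Z/p$ in characteristic $p$. That algebra is a product of copies of $k[x]/(x^p)$, and Connes' operator in degree zero is its de Rham differential. Thus, at the closed torus, \cite[Theorem~3.6]{SW} has to be read with diffeomorphism groups. The relation between rotations and Connes' operator also appears, for solid tori, in \cite{MWd}.
\end{remark}

\subsection{The derived fusion product}\label{secfusion}

Let $M$ be a connective modular functor. We replace $\cP$ by a differential graded category with strict identities. By excision, the modules $M(\Sigma;-)$ are unital, and sewing corresponds to the tensor product over $\cP$.

Let $\cD$ be the derived category of contravariant $\cP$-modules. We identify a label with the module that it represents. Any object of $\cD$ can be \emph{inserted} at an outgoing circle by tensoring over $\cP$. The genus zero surfaces of type $(1,q)$ form the framed little disks operad, whose algebras in categories are the balanced braided monoidal categories \cite{SaW}. Thus the pair of pants $\Pi$ of type $(1,2)$ defines a braided monoidal product $\odot$ on $\cD$. Its unit $U$ is the module of the disk of type $(1,0)$.

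The cylinders of types $(2,0)$ and $(0,2)$ give mutually inverse bimodules $\Delta$ and $\kappa$. Sewing them on \emph{turns} a circle from outgoing to incoming or back. Since both bimodules are connective, turning is an equivalence that commutes with homology.

Let $\cD_2$ be the derived category of contravariant $\cP\otimes_k\cP$-modules, and let $\mu:\cD_2\to\cD$ be given by $\Pi$, so that $\mu(X\boxtimes Y)=X\odot Y$. Then $\bh:=\mu(\Delta)$ is the module of the torus of type $(1,0)$. A surface of genus $g$ and type $(1,q)$ with outgoing labels $P_1,\dots,P_q$ has the module
\begin{equation}\label{blocks}
P_1\odot\dots\odot P_q\odot\bh^{\odot g}.
\end{equation}

Since $\cP$ is connective, $\cD$ has the usual truncations $\tau_{\ge n}$. An object is \emph{discrete} if its homology lies in degree zero. The discrete objects are the $H_0\cP$-modules. They carry the right exact balanced braided product $A\otimes B:=H_0(A\odot B)$, whose unit is the \emph{vacuum} $I:=H_0U$. For connective $X$ and $Y$, the product $X\odot Y$ is connective and $H_0(X\odot Y)=H_0X\otimes H_0Y$.

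\begin{definition}
A modular functor $M$ is \emph{normalized} if it is connective, all spaces $H_0M(\Sigma)$ are finite-dimensional, the module $I$ is simple, and $H_0M(S^2)\ne0$. In this case, we denote by $\cC$ the category of $H_0\cP$-modules with finite-dimensional values.
\end{definition}

The next statement is the familiar Grothendieck--Verdier duality of a modular functor \cite{MW}.

\begin{lemma}\label{lemGV}
Let $M$ be normalized. Then $\cC$ is a finite category. It has an anti-equivalence $D$ with natural isomorphisms $\cC(X\otimes Y,I)\cong\cC(X,DY)$. Every $g:X\otimes Y\to I$ satisfies $g(\theta_X\otimes Y)=g(X\otimes\theta_Y)$.
\end{lemma}

\begin{proof}
The characters of the simple modules are linearly independent functionals on $HH_0(H_0\cP)$, which is the zeroth homology of the torus. Hence there are only finitely many simple modules. As $H_0\cP$ has finite-dimensional morphism spaces, $\cC$ is finite.

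The disk of type $(0,1)$ gives a right exact functor from $\cC$ to finite-dimensional vector spaces, which is of the form $\cC(-,K)^*$. Therefore $H_0\kappa$ is the pairing $\cC(X\otimes Y,K)^*$. Since this bimodule is invertible, $\cC(X\otimes Y,K)\cong\cC(X,DY)$ for an anti-equivalence $D$. The object $K=DI$ is simple and $\cC(I,K)^*=H_0M(S^2)\neq0$, so $K\cong I$. The last claim holds because the two boundary twists of a cylinder agree.
\end{proof}

\section{The main result}

We use the following form of Lyubashenko's theorem \cite{Ly}; see \cite[Section~3.2]{FS}, \cite[Proposition~2.7 and Remark~5.13]{SW} and \cite[Corollary~8.3]{BW}. Let $\cC$ be a modular category and $\fX$ a family of projective objects that generates it. Then there are an anomaly and a linear modular functor $V_\cC$ on $\cS^\circ$ for which Section~\ref{secfusion} returns the ribbon category $\cC$, with $K\cong I$.

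\begin{proposition}\label{propF}
The functor $V_\cC$, placed in degree zero, extends to a modular functor $\FC:\cS\to\Ch$. The extension is unique up to equivalence and normalized.
\end{proposition}

By excision, the values of $\FC$ are the marked blocks of \cite[Section~2]{SW}. So Proposition~\ref{propF} is the existence theorem of \cite{SW} in our setting. We can now state the converse.

\begin{theorem}[Main Theorem]\label{main}
For a normalized modular functor $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] The total homology $H_*M(\Sigma)$ is finite-dimensional for every labeled bordered surface $\Sigma$.
\item[(b)] This holds for the surfaces of type $(1,0)$ and genus zero or two.
\item[(c)] The module $U$ of the disk is discrete.
\item[(d)] The cylinder category $\cP$ has homology only in degree zero.
\item[(e)] $M$ is equivalent to $\FC$ for a modular category $\cC$.
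\end{enumerate}
The category in (e) is unique up to ribbon equivalence.
\end{theorem}

The proofs of Proposition~\ref{propF} and Theorem~\ref{main} occupy Sections~\ref{seczero}--\ref{secclosed}. We first give a consequence and discuss the hypotheses.

\begin{corollary}\label{cor}
A finite category $\mathcal A$ admits a normalized modular functor with cylinder category $\operatorname{Proj}\mathcal A$ if and only if it underlies a modular category. Every such modular functor is the one associated to a modular structure on $\mathcal A$.
\end{corollary}

\begin{proof}
Condition (d) holds, and the finite-dimensional modules over $\operatorname{Proj}\mathcal A$ form the category $\mathcal A$.
\end{proof}

\begin{example}[Degreewise finiteness does not suffice]\label{exmaps}
Let $Y$ be a $2$-connected pointed space of finite type. With a single label, put
\[
M(\Sigma)=C_*\big(\Maps((\Sigma,\partial\Sigma),(Y,*));k\big).
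\]
Restriction to a sewing circle is a fibration over the connected space $LY$ of free loops. Its fiber is the mapping space of the cut surface, and $\Omega LY$ is the mapping space of the cylinder. This gives excision. All the mapping spaces are connected and of finite type. So $M$ is normalized and degreewise finite-dimensional, and $\cC$ is the category of finite-dimensional vector spaces. But for $Y=S^3$ the complex $U=C_*(\Omega^2S^3;k)$ is not discrete.
\end{example}

\begin{example}[Connectivity cannot be dropped]\label{exP1}
The derived mapping schemes $\Maps(\Sigma,\mathbb P^1)$ define a two-dimensional field theory whose value on the circle is the category of quasi-coherent complexes on the derived loop space of $\mathbb P^1$ \cite[Section~6]{BFN}. This category is generated by the pullbacks of $\mathcal O$ and $\mathcal O(1)$. Taking these as labels gives a modular functor. On a connected bordered surface,
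\[
M(\Sigma)\simeq\bigoplus_{j\ge0}R\Gamma\big(\mathbb P^1,\mathcal O(d-2j)\big)\otimes_k\Lambda^jH_1(\Sigma;k)[j],
\]
where $d$ is the total degree of the outgoing labels minus that of the incoming ones. Conditions (a)--(d) all hold, $U$ is simple, and $H_0M(S^2)=k$. However, the cylinder of type $(2,0)$ with both labels $\mathcal O(1)$ has homology in degree $-1$. So (e) fails.
\end{example}

We make no claim about modular functors whose vacuum is not simple. We also do not know whether finite-dimensional total homology of the cylinder alone implies (e).

\section{The zeroth homology}\label{seczero}

In this section and the next, $M$ is a normalized modular functor. Here we identify the linear modular functor $V=H_0M$ on bordered surfaces.

\subsection{Rigidity}

The following is McRae's theorem \cite[Corollary~1.2]{Mc}. We include a short proof. Its counting argument is due to Etingof and Penneys \cite{EP}.

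\begin{proposition}\label{proprigid}
The category $\cC$ is rigid, and hence a finite ribbon category.
\end{proposition}

\begin{proof}
Fix $X\ne0$ and put $X'=DX$. Let $e:X'\otimes X\to I$ be the universal pairing and $\bar e=e\,c_{X,X'}$. Since $D$ is faithful, both pairings detect whether a morphism into either argument is zero. Let $v:X\otimes X'\to D(X\otimes X')$ correspond to $\bar e(X\otimes e\otimes X')$. Let $\iota:Z\to X\otimes X'$ be the subobject for which $D\iota$ is the cokernel of $v$. Then $(e\otimes X')(X'\otimes\iota)=0$. Hence $(e\otimes e)(X'\otimes\iota\otimes X)=0$, and therefore
\begin{equation}\label{zig}
(X\otimes e)(\iota\otimes X)=0 .
\end{equation}

We claim that $\bar e\iota=0$. Otherwise it is an epimorphism. For $Y=X^{\otimes(n-1)}$ and $f\in\End(Y\otimes X)$, put
\[
E(f)=(Y\otimes\bar e)(f\otimes X')(Y\otimes\iota):Y\otimes Z\to Y.
\]
Then $E(\id)$ is an epimorphism, and $E((a\otimes X)f(a'\otimes X))=aE(f)(a'\otimes Z)$. Let $\sigma_i$ be the elementary braids on $X^{\otimes n}$. By naturality of the braiding, $E(\sigma_{n-1})$ is an identity tensored with $(X\otimes e)(\iota\otimes X)c_{X,Z}$, which vanishes by \eqref{zig}.

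Put $w_i=\sigma_{n-1}\cdots\sigma_i$, with $w_n=\id$. For $i<j$, the braid $w_iw_j^{-1}=\sigma_{j-1}^{-1}\cdots\sigma_{n-2}^{-1}w_i$ contains $\sigma_{n-1}$ exactly once. Suppose that $\sum_{i\le j}(a_i\otimes X)w_i=0$. Multiplying by $w_j^{-1}$ on the right and applying $E$ gives $a_j=0$. Thus $\dim\End(X^{\otimes n})\ge n\dim\End(Y)$, and so $\dim\End(X^{\otimes n})\ge n!$. But the length of $X^{\otimes n}$ grows at most exponentially, because $\cC$ is finite and $\otimes$ is right exact. This proves the claim.

The claim says that the morphism $I\to D(X\otimes X')$ given by $\bar e$ lands in the image of $v$. Precompose it with a projective cover $\varepsilon:P\to I$ and lift to $\eta:P\to X\otimes X'$. Then $(X\otimes e)(\eta\otimes X)=\varepsilon\otimes X$. Pairing with $e$ shows that also $(e\otimes X')(X'\otimes\eta)=X'\otimes\varepsilon$. Hence
\[
\varepsilon\otimes\eta=(X\otimes e\otimes X')(\eta\otimes\eta)=\eta\otimes\varepsilon .
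\]
It follows that $\eta$ vanishes on $\ker\varepsilon$ and descends to a coevaluation for $e$. The braiding provides duals on the other side, and Lemma~\ref{lemGV} gives $\theta_{X^\vee}=\theta_X^\vee$.
\end{proof}

In particular, $\otimes$ is exact, also as a functor on $\cC\boxtimes\cC$, and the projective objects form a tensor ideal.

\subsection{The torus with two holes}

Let $T_1$ be obtained from $\Pi$ by sewing the incoming circle to the second outgoing circle. Inserting $Z\in\cC$ gives
\[
V(T_1;Z)=\Tr(Z):=\int^{Q\in\operatorname{Proj}\cC}\cC(Q,Z\otimes Q).
\]
Let $T_2$ be $(\mathbb R/\mathbb Z)^2$ with outgoing holes at $(\frac14,0)$ and $(\frac34,0)$. The curves $a_1=\{x=0\}$ and $a_2=\{x=\frac12\}$ cut it into two copies of $\Pi$. Put $b=\{y=\frac12\}$. A neighborhood of the holes and of the segment joining them through $(\frac12,0)$ is a third pair of pants $\Pi'$. Its complement is a copy of $T_1$ containing $a_1$ and $b$. Thus
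\[
V(T_2;X,Y)=\int^{Q,Q'}\cC(Q,X\otimes Q')\otimes_k\cC(Q',Y\otimes Q)=\Tr(X\otimes Y),
\]
where $m\otimes m'$ corresponds to $(X\otimes m')m$. Up to scalars independent of $X$ and $Y$, two mapping classes act as follows:
\begin{itemize}
\item The translation $\rho$ by $(\frac12,0)$ acts by $\beta:\Tr(X\otimes Y)\to\Tr(Y\otimes X)$, $m\otimes m'\mapsto m'\otimes m$.
\item The product of Dehn twists $t_{a_2}t_{a_1}^{-1}$ acts by the map $\alpha$ that composes $m'$ with $c_{Q,Y}c_{Y,Q}(\theta_Y\otimes Q)$.
\end{itemize}
Both $\alpha$ and $\beta$ are the identity for $X=Y=I$.

Let $\chi:\Tr(I)\to k$ send an endomorphism of $Q$ to its trace on $\cC(Q,I)$. For $f\in\End(X^\vee\otimes Q)$, let $[f]\in\Tr(X\otimes X^\vee)$ be the class with $Q'=X^\vee\otimes Q$, $m=\coev\otimes Q$ and $m'=f$. By the zigzag identity,
\begin{equation}\label{test}
\chi\Tr(\ev)\beta[f]=\tr(f^*),\qquad f^*\text{ acting on }\cC(X^\vee\otimes Q,I)\cong\cC(Q,X).
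\end{equation}
Every linear endomorphism of this space is of the form $f^*$, because $X^\vee\otimes Q$ is projective and $I$ is simple.

\begin{proposition}\label{propmod}
The category $\cC$ is modular.
\end{proposition}

\begin{proof}
Let $X$ be transparent, and put $Y=X^\vee$, which is transparent as well. Then $\alpha=\Tr(X\otimes\theta_Y)$. The group that pushes the second hole around is generated by the twist about that hole and by conjugates of $t_{a_2}t_{a_1}^{-1}$ \cite[Section~4.2]{FM}. So it acts by scalars times powers of $\Tr(X\otimes\theta_Y)$.

Compose $\rho$ with a half twist of $\Pi'$ and fill in the second hole. The result is a mapping class of a torus with one hole that acts trivially on homology, hence a power of the boundary twist. By the Birman exact sequence, $\rho$ is therefore a product of a mapping class of $\Pi'$ and a push of the second hole. Consequently $\beta=\Tr(\sigma)$ for some $\sigma:X\otimes X^\vee\to X^\vee\otimes X$. With $g=\ev\circ\sigma$, equation \eqref{test} becomes
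\[
\tr(f^*)=\chi\big((g\otimes Q)(X\otimes f)(\coev\otimes Q)\big).
\]
Let $R\subset Q$ be the intersection of the kernels of all morphisms $Q\to I$. The right hand side is zero whenever $f$ has image in $X^\vee\otimes R$.

Suppose that some $u:X^\vee\otimes Q\to I$ does not vanish on $X^\vee\otimes R$. Let $\varepsilon:P\to I$ be the projective cover. Choose $u':X^\vee\otimes Q\to P$ and $u'':P\to X^\vee\otimes R$ with $\varepsilon u'=u$ and $uu''=\varepsilon$. Then $f=u''u'$ has image in $X^\vee\otimes R$, but $\tr(f^*)=\chi(u'u'')=1$. This is a contradiction. Hence every morphism $Q\to X$ vanishes on $R$. Taking an epimorphism, we see that $X$ is a quotient of $Q/R$, which is a direct sum of copies of $I$.
\end{proof}

\subsection{Comparison with Lyubashenko's modular functor}

The following is a version of the uniqueness theorem of \cite{BW}.

\begin{proposition}\label{propunique}
On bordered surfaces, $V$ is equivalent to $V':=V_\cC$.
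\end{proposition}

\begin{proof}
(i) \emph{Genus zero.} Both functors give the same balanced braided category, and $K\cong I$ for both. This provides isomorphisms $\varphi:V(\Sigma)\to V'(\Sigma)$ for genus zero surfaces of type $(1,q)$, compatible with mapping classes and sewing, and also for the disk of type $(0,1)$.

A genus zero surface of type $(0,q)$ with $q\ge1$ is obtained by sewing this disk into a surface of type $(1,q)$. Define $\varphi$ on it by excision. Any two embedded disks are isotopic, so the result is independent of the disk. It is therefore compatible with mapping classes and with sewing on surfaces of type $(1,q')$.

For type $(p,q)$, define $\varphi$ by turning all incoming circles. By the preceding paragraph, this is the old definition if $p=1$. Compatibility with any genus zero sewing can be tested after turning all the incoming circles that are not sewn, and this is the case already treated.

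(ii) \emph{Cut systems.} A system $\Gamma$ of curves that cuts $\Sigma$ into pieces of genus zero gives, by excision, an isomorphism $\varphi_\Gamma:V(\Sigma)\to V'(\Sigma)$. It is natural in the labels and defined up to a scalar independent of them. We write $\sim$ for equality up to such a scalar. By (i), adding a curve does not change $\varphi_\Gamma$. Moreover, $\varphi_{f\Gamma}V(f)\sim V'(f)\varphi_\Gamma$ for every mapping class $f$.

We claim that $\varphi_\Gamma$ is independent of $\Gamma$ up to a scalar. Any two cut systems are related by adding and deleting curves and by replacing a curve in a torus with one hole by a transversal one \cite[Theorem~7.9]{BK}. It therefore suffices to show that the automorphism $z=\varphi_b^{-1}\varphi_{a_1}$ of the functor $V(T_1;-)=\Tr$ is a scalar.

(iii) \emph{The torus.} On $T_2$ we have $\varphi_b^{-1}\varphi_{a_1}\sim z_{X\otimes Y}$. Both $\rho$ and $t_{a_2}t_{a_1}^{-1}$ move each of $a_1$ and $b$ to a curve that can be made disjoint from it. By (ii), $z$ commutes with $\alpha$ and $\beta$ up to scalars. The case $X=Y=I$ shows that these scalars are $1$.

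For projective $Z$ we have $\Tr(Z)=\cC(I,Z\otimes\mathbb F)$, where $\mathbb F=\int^QQ\otimes Q^\vee$. So $z$ is given by an automorphism of $\mathbb F$. Commuting with $\alpha$ means that it commutes with the double braiding of any $Y$ around the first leg of $\mathbb F$. In other words, it is an endomorphism of the image of $\int^QQ\boxtimes Q^\vee$ under the functor $\cC\boxtimes\cC^{\mathrm{rev}}\to Z(\cC)$. This functor is an equivalence for modular $\cC$ \cite[Theorem~1.1]{Sh}. If $\cC$ is written as modules over an algebra, the last coend is the linear dual of the regular bimodule, so its endomorphisms are the central elements. Thus $z$ acts by composition with a natural endomorphism $\zeta_Q$ of the identity functor.

Now apply \eqref{test} to $\beta z[f]=z\beta[f]$. This gives $\tr(f^*\zeta_X)=\zeta_I\tr(f^*)$ on $\cC(Q,X)$ for all $f$. Hence $\zeta_X$ is the scalar $\zeta_I$ for all $X$, which proves the claim.

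(iv) \emph{The anomalies.} Choose one $\varphi_\Gamma$ for each connected surface, using $\varphi$ itself in genus zero, and take tensor products for disjoint unions. By (ii), for each morphism $f$ in the anomaly of $V$ there is a morphism $f'$ in that of $V'$, over the same morphism of $h\Surf$, with $\varphi V(f)=V'(f')\varphi$ for all labels.

The object $H_0\bh$ is the image of $H_0\Delta\ne0$ under $\otimes$ and hence is not zero. By \eqref{blocks}, $V$ does not vanish identically on any bordered surface, so $f'$ is unique. Thus $f\mapsto f'$ is an isomorphism of anomalies under which $\varphi$ is a monoidal natural isomorphism.
\end{proof}

\section{Vanishing of the higher homology}\label{secvan}

We measure the difference between $\odot$ and $\otimes$ by the objects
\[
\Gamma_n:=H_n(I\odot I).
\]
For a discrete object $A$, let $|A|$ be its Frobenius--Perron dimension, with $|A|=\infty$ if $A$ has infinite length. It is additive and multiplicative, and $|A|\ge1$ for $A\neq0$ \cite[Section~4.5]{EGNO}. Put
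\[
\gamma_n=|\Gamma_n|,\qquad(\gamma*\gamma)_n=\sum_{i+j=n}\gamma_i\gamma_j ,
\]
with the convention that both vanish for $n<0$.

\subsection{A K\"unneth formula}

For connective $X,Y\in\cD$ there is a natural \emph{cross product}
\[
H_iX\otimes H_jY=H_{i+j}(\tau_{\ge i}X\odot\tau_{\ge j}Y)\longrightarrow H_{i+j}(X\odot Y).
\]
It is associative up to signs, which will play no role. For discrete objects we also have the truncation maps $A\odot B\to A\otimes B$. The next two lemmas hold equally with the order of all factors reversed.

\begin{lemma}\label{K1}
For connective $Y$ and discrete $A$, the cross product and truncation give an isomorphism $H_i(Y\odot I)\otimes A\cong H_i(Y\odot A)$. In particular, $H_i(I\odot A)\cong\Gamma_i\otimes A$ and $H_i(A\odot I)\cong A\otimes\Gamma_i$.
\end{lemma}

\begin{proof}
Put $\Phi(A)=H_i(Y\odot A)$. The cross product and truncation give natural associative maps $\Phi(A)\otimes B\to\Phi(A\otimes B)$. They are unital, as one sees by precomposing with $U\to I$. For $B\in\cC$ they are invertible by the usual argument for lax module functors over a rigid category \cite{DSS}. The inverse is
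\[
\Phi(A\otimes B)\to\Phi(A\otimes B)\otimes{}^\vee B\otimes B\to\Phi(A\otimes B\otimes{}^\vee B)\otimes B\to\Phi(A)\otimes B.
\]
Thus $\Phi(I)\otimes B\cong\Phi(B)$ for $B\in\cC$. Every discrete object is a filtered colimit of objects of $\cC$, and both sides preserve such colimits.
\end{proof}

An \emph{action} on $N\in\cD$ is a morphism $I\odot N\to N$ whose composite with $N=U\odot N\to I\odot N$ is the identity. No associativity is required. Discrete objects have actions given by truncation. Hence so do $I\odot X$ and, using the braiding, $X\odot I$.

\begin{lemma}\label{K2}
Let $Y$ and $N$ be connective, and let $N$ have an action. The cross product and the action give an isomorphism
\[
\bigoplus_{i+j=n}H_i(Y\odot I)\otimes H_jN\;\cong\;H_n(Y\odot N).
\]
For every $p$, the map $H_n(Y\odot\tau_{\ge p}N)\to H_n(Y\odot N)$ is injective, and its image is the sum of the terms with $j\ge p$.
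\end{lemma}

\begin{proof}
The object $I\odot\tau_{\ge p}N$ has no homology below degree $p$. So the action restricts uniquely to $\tau_{\ge p}N$, compatibly in $p$. By unitality, it induces the truncation map on the quotient $(H_pN)[p]$. Hence the composite
\[
H_{n-p}(Y\odot I)\otimes H_pN\to H_n(Y\odot\tau_{\ge p}N)\to H_{n-p}(Y\odot H_pN)
\]
is the isomorphism of Lemma~\ref{K1}. The long exact sequence obtained from $\tau_{\ge p+1}N\to\tau_{\ge p}N\to(H_pN)[p]$ therefore breaks into split short exact sequences. Both claims follow by descending induction on $p$, starting with $p=n+1$.
\end{proof}

\begin{proposition}\label{propdc}
If $\cP$ has homology only in degree zero, then $U$ is discrete.
\end{proposition}

\begin{proof}
A non-zero class in $H_0U(P)$ gives a morphism $P\to U$ whose composite with $U\to I$ is an epimorphism of discrete objects. By Lemma~\ref{K1}, the map $H_i(P\odot I)\to\Gamma_i$ is surjective. It factors through $H_i(U\odot I)$, which is zero for $i>0$. Thus $\Gamma_i=0$ for $i>0$. By Lemma~\ref{K1} again, $-\odot I$ acts as the identity on discrete objects. Hence $H_iU=H_i(U\odot I)=0$ for $i>0$.
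\end{proof}

\subsection{Two inequalities}

The first inequality uses only genus zero.

\begin{proposition}\label{ineq1}
Suppose that $H_*U$ has finite length. Then, for all $n\ge1$,
\[
n\,\gamma_n\le\sum_{q\ge1}(q+1)\,|H_qU|\,(\gamma*\gamma)_{n-1-q}.
\]
In particular, all $\gamma_n$ are finite.
\end{proposition}

\begin{proof}
(i) Fix $r,s\ge0$ with $r+s+1=n$. For connective $X$, define
\[
G_m(X)=H_m(I\odot X\odot I),
\]
\[
L_m(X)=H_m\big(I\odot\tau_{\ge m-r}(X\odot I)\big),\qquad
R_m(X)=H_m\big(\tau_{\ge m-s}(I\odot X)\odot I\big).
\]
By Lemma~\ref{K2}, $L_m(X)$ is a subobject of $G_m(X)$. It has a filtration with quotients $\Gamma_i\otimes H_{m-i}(X\odot I)$ for $0\le i\le r$, natural in $X$ and compatible with shifts.

For an exact triangle, $L_*$ thus gives a subcomplex of the long exact sequence of $G_*$. Its filtration quotients are exact because $\otimes$ is exact. So $L_*$ sends triangles to long exact sequences, and the same is true of $R_*$. Put $E_*=L_*\oplus R_*$, and let $\psi:E_*\to G_*$ be the sum of the two inclusions.

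(ii) Let $A$ be discrete. The cross product and the truncation $I\odot A\odot I\to A$ give a map
\[
\bigoplus_{i+j=m}\Gamma_i\otimes A\otimes\Gamma_j\longrightarrow G_m(A).
\]
Apply Lemma~\ref{K2} to $N=A\odot I$, with the action coming from $A$, and use Lemma~\ref{K1}. This shows that the map is an isomorphism and that $L_m(A)$ is the sum of the terms with $i\le r$. By symmetry, $R_m(A)$ is the sum of the terms with $j\le s$. Therefore $\psi_m(A)$ is surjective for $m\le n$ and bijective for $m=n$, and
\begin{equation}\label{ker}
\ker\psi_m(A)\cong\bigoplus_{i+j=m,\ i\le r,\ j\le s}\Gamma_i\otimes A\otimes\Gamma_j .
\end{equation}

(iii) We have $G_n(U)=\Gamma_n$, and $E_n(U)=0$ because $n>r,s$. The map $G_n(U)\to G_n(I)$ is split injective, with a retraction induced by $I\odot I\to I$. The triangle $\tau_{\ge1}U\to U\to I$ now gives injections
\[
\Gamma_n\longrightarrow G_n(I)\xrightarrow{\ \psi^{-1}\ }E_n(I)\xrightarrow{\ \partial\ }E_{n-1}(\tau_{\ge1}U).
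\]
The composite lands in $\ker\psi_{n-1}(\tau_{\ge1}U)$, because the boundary map of $G_*$ vanishes on the image of $G_n(U)$.

(iv) For $q\ge1$, consider the triangle $\tau_{\ge q+1}U\to\tau_{\ge q}U\to(H_qU)[q]$. We claim that
\[
\ker\psi_{n-1}(\tau_{\ge q+1}U)\to\ker\psi_{n-1}(\tau_{\ge q}U)\to\ker\psi_{n-1-q}(H_qU)
\]
is exact in the middle. An element of the middle term that maps to zero comes from some $y\in E_{n-1}(\tau_{\ge q+1}U)$. Then $\psi y=\partial g$ for some $g\in G_{n-q}(H_qU)$. By (ii), $g=\psi y'$ for some $y'$. The element $y-\partial y'$ lies in $\ker\psi$ and has the same image as $y$. This proves the claim.

Combining this with (iii) and \eqref{ker}, we obtain
\[
\gamma_n\le\sum_{q\ge1}|H_qU|\sum_{i+j=n-1-q,\ i\le r,\ j\le s}\gamma_i\gamma_j .
\]
Now sum over $r=0,\dots,n-1$. A pair $(i,j)$ with $i+j=n-1-q$ occurs exactly for $i\le r\le i+q$, that is, $q+1$ times. This gives the inequality. Finiteness follows by induction from $\gamma_0=1$.
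\end{proof}

The second inequality expresses that a handle is at least as large as $I\odot I$ once it is fused with $I$.

\begin{proposition}\label{ineq2}
There is a constant $C$ such that $\gamma_n\le C\,|H_n(I\odot\bh)|$ for all $n$. Consequently,
\[
(\gamma*\gamma)_n\le C^2\sum_{j\ge0}|H_j(\bh\odot\bh)|\,\gamma_{n-j}.
\]
\end{proposition}

\begin{proof}
For $F\in\cD_2$, let $F^\sharp\in\cD_2$ be obtained by applying $-\odot I$ in the first variable and $I\odot-$ in the second. Let $\nu:\cD_2\to\cD$ be given by the genus zero surface of type $(1,3)$ with $I$ inserted in the middle, so that $\nu(X\boxtimes Y)=X\odot I\odot Y$. The truncation $I\odot I\to I$ induces a map $\mu(F^\sharp)\to\nu(F)$.

Write $\mu_0$ for the exact functor that $\otimes$ induces on the discrete objects of $\cD_2$. We have natural maps
\begin{equation}\label{K3}
\mu_0(H_nF^\sharp)=H_n\mu(\tau_{\ge n}F^\sharp)\longrightarrow H_n\mu(F^\sharp)\longrightarrow H_n\nu(F),
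\end{equation}
compatible with shifts. The source and the target are homological functors of $F$ that preserve direct sums. For a representable module $F=P\boxtimes Q$, the composite is the isomorphism of Lemma~\ref{K2} with $Y=P$ and $N=I\odot Q$. The representable modules generate $\cD_2$, so the composite \eqref{K3} is an isomorphism for every $F$.

Take $F=\Delta$. Then $\nu(\Delta)\simeq I\odot\bh$, since both are the torus of type $(1,1)$ with $I$ inserted. Likewise, $\Delta^\sharp$ is the sphere of type $(2,2)$ with $I$ inserted twice. Decomposing this sphere differently gives
\[
\Delta^\sharp(-,Q)\simeq\Delta(-,Q)\odot I\odot I
\]
for each label $Q$. Choose $Q$ with $H_0\Delta(-,Q)\neq0$. By Lemma~\ref{K2} with $N=I\odot I$, the object $H_n\Delta^\sharp(-,Q)$ has $H_0\Delta(-,Q)\otimes\Gamma_n$ as a summand.

Let $C$ be the maximum of $\dim S'(Q)$ over the simple objects $S'$ of $\cC$. Every discrete $B\in\cD_2$ satisfies $|B(-,Q)|\le C\,|\mu_0B|$, because both sides are additive and the inequality holds for the simple objects $S\boxtimes S'$. Hence
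\[
\gamma_n\le|H_n\Delta^\sharp(-,Q)|\le C\,|\mu_0(H_n\Delta^\sharp)|=C\,|H_n(I\odot\bh)|.
\]

By the braiding and Lemma~\ref{K2}, we have $H_*(\bh\odot\bh\odot I)\cong H_*(I\odot\bh)\otimes H_*(I\odot\bh)$. Therefore $(\gamma*\gamma)_n\le C^2|H_n(\bh\odot\bh\odot I)|$. Finally, for any connective $X$, the truncations of $X$ and Lemma~\ref{K1} give a first quadrant spectral sequence
\begin{equation}\label{ss}
H_jX\otimes\Gamma_i\;\Longrightarrow\;H_{i+j}(X\odot I).
\end{equation}
Applying it to $X=\bh\odot\bh$ finishes the proof.
\end{proof}

\begin{theorem}\label{thmbc}
If $H_*U$ and $H_*(\bh\odot\bh)$ have finite length, then $U$ is discrete.
\end{theorem}

\begin{proof}
By Propositions~\ref{ineq1} and~\ref{ineq2}, there are constants $C'$ and $w$ with
\[
n\,\gamma_n\le C'\max(\gamma_{n-1},\dots,\gamma_{n-w})\qquad\text{for all }n\ge1 .
\]
For $n\ge2C'$, each $\gamma_n$ is thus at most half the maximum of its $w$ predecessors. So $\gamma_n\to0$. As non-zero objects have dimension at least one, $\Gamma_n=0$ for large $n$.

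Let $e$ and $f$ be maximal with $H_eU\ne0$ and $\Gamma_f\ne0$. The spectral sequence \eqref{ss} gives $H_{e+f}(U\odot I)=H_eU\otimes\Gamma_f\ne0$. Since $U\odot I=I$ is discrete, $e=0$.
\end{proof}

\subsection{From the disk to all bordered surfaces}

\begin{theorem}\label{thmvan}
If $U$ is discrete, then $M(\Sigma)$ has homology only in degree zero for every bordered surface $\Sigma$.
\end{theorem}

\begin{proof}
Since $U=I$, every object has an action. Lemma~\ref{K2} becomes
\begin{equation}\label{kun}
H_*(X\odot Y)\cong H_*X\otimes H_*Y
\end{equation}
for connective $X$ and $Y$. We first show that $\cP$ is discrete. Suppose not, and let $n\ge1$ be minimal with $H_n\cP\neq0$.

(i) Let $a$ be a parametrized simple closed curve in a labeled surface $\Sigma$, possibly a boundary circle. Cut $\Sigma$ along $a$ and sew in a cylinder. Let $N_a\subset H_nM(\Sigma)$ be spanned by the products of classes of degree $n$ on this cylinder with classes of degree zero on the cut surface, for all labels.

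For $\Pi$, equation \eqref{kun} and the minimality of $n$ give
\[
H_n(P\odot Q)=(H_nP\otimes H_0Q)\oplus(H_0P\otimes H_nQ).
\]
These two summands are the spaces $N_a$ of the two outgoing circles.

(ii) Let $T$ be a torus of type $(1,1)$ with incoming circle $z$. Let $a_1,a_2$ be parallel non-separating curves that together separate the two holes. We orient them so that the piece containing $z$ is a copy of $\Pi$. By excision, $H_0M(T)$ is spanned by products of classes on the two pieces. So (i) implies
\begin{equation}\label{kirch}
N_z\subset N_{a_1}+N_{a_2}\qquad\text{in }H_nM(T).
\end{equation}

(iii) Let $b$ be a curve that meets each $a_i$ once. Regard an annulus around $b$ as a cylinder of type $(2,0)$. Its complement $T'$ has genus zero and type $(1,3)$, and $M(T)\simeq M(T')\otimes_{\cP\otimes_k\cP}\Delta$.

Turning one circle identifies the morphisms $H_0\Delta\to I\boxtimes I$ with $\cC(DI,I)\ne0$. Since $I\boxtimes I$ is simple, we obtain a morphism $\Delta\to I\boxtimes I=U\boxtimes U$ that is surjective on $H_0$. Inserting $U$ twice into $T'$ gives a cylinder. We therefore have a map of bimodules
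\[
t:M(T)\longrightarrow\cP
\]
that is surjective on $H_0$. As $t$ commutes with the action at $z$, we get $t(N_z)=H_n\cP$.

(iv) Let $T^i\subset T$ be a regular neighborhood of the union of the annulus and $a_i$. It is a torus with one hole, which we regard as incoming. The same morphism $\Delta\to U\boxtimes U$ gives a map $t^i:M(T^i)\to U$. By associativity of the tensor product, $t$ is obtained from $t^i$ by tensoring with the module of the complementary pair of pants.

Since $a_i\subset T^i$, the space $N_{a_i}$ is spanned by products of classes in $H_nM(T^i)$ with classes of degree zero on that pair of pants. But $t^i$ vanishes on $H_n$, because $U$ is discrete. Hence $t(N_{a_i})=0$ for $i=1,2$. By \eqref{kirch} and (iii), $H_n\cP=0$. This is a contradiction.

(v) Thus $\cP$ is discrete, and so is $\Delta$, which is obtained from it by turning. By \eqref{kun}, $\mu$ sends the simple objects $S\boxtimes S'$ to discrete objects. Hence it does so for all discrete objects, and $\bh$ is discrete. The modules \eqref{blocks} are now discrete by \eqref{kun}. Every connected bordered surface is obtained from one of type $(1,q)$ by turning circles, which proves the theorem.
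\end{proof}

\section{Closed surfaces and the proof of the main result}\label{secclosed}

\subsection{Extension to closed surfaces}

To pass to closed surfaces, we remove disks and insert the unit. The space of choices is contractible. This is an analogue of the contractibility of the Ran space in chiral homology \cite{BD}, and it plays the role that colored markings have in \cite{SW}.

\begin{proposition}\label{propclosed}
Every modular functor on $\cS^\circ$ extends to $\cS$. Two modular functors are equivalent if their restrictions to bordered surfaces are equivalent.
\end{proposition}

\begin{proof}
Let $\cS^+$ be the $\infty$-category of pairs $(\Sigma,\mathbf d)$, where $\mathbf d$ is a finite set of disjoint parametrized disks in the interior of $\Sigma$ that meets every closed component. A morphism $(\Sigma,\mathbf d)\to(\Sigma',\mathbf d')$ is a morphism $f$ in $\cS$ with $\mathbf d'\subset f(\mathbf d)$. By \cite{ES}, $\cS^+$ is equivalent to an ordinary category. Let $\cS^\bullet\subset\cS^+$ be the full subcategory in which $\mathbf d$ meets \emph{every} component. We write $\pi$ for the functors to $\cS$ that forget $\mathbf d$.

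(i) \emph{The functor $\pi:\cS^\bullet\to\cS$ is the localization at the morphisms that only forget disks.} Pushing disks forward makes $\pi$ a cocartesian fibration. Left Kan extensions along it are then colimits over its fibers, so it suffices to show that the fibers are weakly contractible. We may assume that $\Sigma$ is connected.

For an open subset $O$ of the interior of $\Sigma$, let $B(O)$ be the homotopy colimit of the spaces of non-empty configurations of framed points in $O$, along the maps that forget or permute points. For the whole interior, this is the classifying space of the fiber. Let $O$ range over the complements of non-empty finite sets. Their configuration spaces form an open cover, closed under finite intersections, of each configuration space of the interior. So the classifying space of the fiber is the homotopy colimit of these $B(O)$ over a cofiltered poset.

Each such $O$ has a self-embedding $j$, isotopic to the identity, that misses some point $x$. Fix a framing at $x$. The natural maps $j\mathbf d\leftarrow j\mathbf d\cup\{x\}\to\{x\}$ show that $B(O)$ is contractible. This proves the claim. The localization is also symmetric monoidal \cite[Proposition~4.1.7.4]{Lu}.

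(ii) \emph{A functor on $\cS^+$ that inverts the forgetting of disks is the left Kan extension of its restriction to $\cS^\bullet$.} Among the objects of $\cS^\bullet$ over $(\Sigma,\mathbf d)$, the pairs $(\Sigma,\mathbf d')$ with $\mathbf d'\supset\mathbf d$ are cofinal, since pushing forward is left adjoint to their inclusion. They form a product of categories indexed by the components of $\Sigma$. Each factor has a terminal object or is a fiber as in (i). So the product is weakly contractible, and the functor inverts all its morphisms as well as the maps to $(\Sigma,\mathbf d)$. The claim follows.

(iii) \emph{Inserting the unit.} Let $\mathcal W$ be the category of non-empty words in $\fX$, with deletions of letters as morphisms. Let $p:\mathcal J\to\cS^+$ be the Grothendieck construction of $(\Sigma,\mathbf d)\mapsto\mathcal W^{\mathbf d}$.

Define $\mathrm{cut}:\mathcal J\to\cS^+$ by cutting each disk along concentric circles labeled by its word, keeping a small central disk as the marked disk. Deleting letters and forgetting disks act by sewing and radial rescaling. Such rescalings are unique up to isotopy, so this is a functor. Sewing all the new circles gives a natural transformation $\xi:\mathrm{cut}\to p$. We lift the components of $\xi$ to the anomaly in any way. There is then a unique lift of $\mathrm{cut}$ for which $\xi$ is natural and monoidal.

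The cut surfaces are bordered. For a modular functor $M^\circ$ on $\cS^\circ$, let $R$ be the left Kan extension of $M^\circ\circ\pi\circ\mathrm{cut}$ along $p$. The colimit over a fiber is a bar construction, so $R(\Sigma,\mathbf d)$ is $M^\circ(\Sigma\setminus\mathbf d)$ with $U$ inserted at each removed disk. The functor $R$ is symmetric monoidal, because the fibers multiply under disjoint union. It inverts the forgetting of disks by excision in $\cS^\circ$.

By (i), $R|_{\cS^\bullet}$ descends to a symmetric monoidal functor $\widehat M$ on $\cS$. By (ii), $R\simeq\widehat M\pi$ on all of $\cS^+$. Over $\cS^\circ$, forgetting all disks gives a monoidal equivalence $R\to M^\circ\pi$. The argument of (i) also applies over $\cS^\circ$, so $\widehat M$ extends $M^\circ$.

(iv) \emph{Excision.} Given a sewing $\Sigma\to\Sigma'$, choose a set $\mathbf d$ with one disk in each component of $\Sigma$. This lifts the augmented semisimplicial diagram defining \eqref{exc} to $\cS^+$. Its image under $R$ is a colimit over $\mathcal W^{\mathbf d}$ of the corresponding diagrams of $M^\circ$ for the cut surfaces. These are colimit diagrams, so $\widehat M$ satisfies excision.

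(v) \emph{Uniqueness.} Suppose that $M^\circ$ is the restriction of a modular functor $M$ on $\cS$. Then $\xi$ induces a monoidal transformation $R\to M\pi$. It is an equivalence by excision for $M$, and (i) gives $\widehat M\simeq M$.

It remains to compare anomalies. The sewing $(\Sigma\setminus\mathbf d)\sqcup\mathbf d\to\Sigma$ is natural in $(\Sigma,\mathbf d)$. It identifies the anomaly on $\cS^\bullet$ with one pulled back from bordered surfaces. Hence an isomorphism of anomalies over bordered surfaces extends to $\cS^\bullet$ and, by (i), to $\cS$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{propF}]
We check that $V_\cC$ satisfies excision for homotopy coends on $\cS^\circ$; compare \cite[Proposition~2.7]{SW}. By the linear version of \eqref{blocks}, a surface of genus $g$ and type $(1,q)$ has the blocks $\cC(Q,P_1\otimes\dots\otimes P_q\otimes h^{\otimes g})$ for a fixed $h\in\cC$. Since $Q$ is projective, this is an exact functor of $P_1\boxtimes\dots\boxtimes P_q\in\cC^{\boxtimes q}$. By turning, the block of any connected surface with one label fixed is therefore a flat module in all remaining labels jointly.

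If a sewing has a bordered result, then one of the components involved has a circle that is not sewn. By flatness, the homotopy coend has no higher homology and agrees with the ordinary coend. Proposition~\ref{propclosed} now gives $\FC$ and its uniqueness. Its zeroth homology is finite-dimensional by excision, its vacuum is $I$, and $H_0\FC(S^2)=\cC(I,K)^*=k$. So it is normalized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (e) implies (a) and (d) by Proposition~\ref{propF}, and (a) implies (b). The two surfaces in (b) have the modules $U$ and $\bh\odot\bh$. Since finitely many labels generate $\cC$, condition (b) says that their total homology has finite length. So (b) implies (c) by Theorem~\ref{thmbc}. Also, (d) implies (c) by Proposition~\ref{propdc}.

Assume (c). By Theorem~\ref{thmvan}, the restriction of $M$ to bordered surfaces is the linear modular functor $H_0M$. By Propositions~\ref{proprigid} and~\ref{propmod}, the category $\cC$ is modular. By Proposition~\ref{propunique}, the restriction is equivalent to $V_\cC$. Proposition~\ref{propclosed} now gives $M\simeq\FC$, which is (e).

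Finally, Section~\ref{secfusion} recovers the ribbon category $\cC$ from $\FC$, so $\cC$ is unique.
\end{proof}

\begin{thebibliography}{EGNO}\small
\bibitem[AU]{AU} J.~E. Andersen, K.~Ueno. Modular functors are determined by their genus zero data. \emph{Quantum Topol.} 3, 2012.
\bibitem[An]{An} D.~Anick. The smallest singularity of a Hilbert series. \emph{Math. Scand.} 51, 1982.
\bibitem[AV]{AV} L.~Avramov, M.~Vigu\'e-Poirrier. Hochschild homology criteria for smoothness. \emph{Int. Math. Res. Not.}, 1992.
\bibitem[BK]{BK} B.~Bakalov, A.~Kirillov. On the Lego-Teichm\"uller game. \emph{Transform. Groups} 5, 2000.
\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld. \emph{Chiral Algebras}. Amer. Math. Soc., 2004.
\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis, D.~Nadler. Integral transforms and Drinfeld centers in derived algebraic geometry. \emph{J. Amer. Math. Soc.} 23, 2010.
\bibitem[BW]{BW} A.~Brochier, L.~Woike. A classification of modular functors via factorization homology. arXiv:2212.11259.
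\bibitem[CN]{CN} A.~Czenky, C.~Negron. Cochain valued TQFTs from nonsemisimple modular tensor categories. arXiv:2507.17169.
\bibitem[DSS]{DSS} C.~Douglas, C.~Schommer-Pries, N.~Snyder. The balanced tensor product of module categories. \emph{Kyoto J. Math.} 59, 2019.
\bibitem[EE]{EE} C.~Earle, J.~Eells. A fibre bundle description of Teichm\"uller theory. \emph{J. Differential Geom.} 3, 1969.
\bibitem[ES]{ES} C.~Earle, A.~Schatz. Teichm\"uller theory for surfaces with boundary. \emph{J. Differential Geom.} 4, 1970.
\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. \emph{Tensor Categories}. Amer. Math. Soc., 2015.
\bibitem[EP]{EP} P.~Etingof, D.~Penneys. Rigidity of non-negligible objects of moderate growth in braided categories. arXiv:2412.17681.
\bibitem[FM]{FM} B.~Farb, D.~Margalit. \emph{A Primer on Mapping Class Groups}. Princeton Univ. Press, 2012.
\bibitem[FS]{FS} J.~Fuchs, C.~Schweigert. Consistent systems of correlators in non-semisimple conformal field theory. \emph{Adv. Math.} 307, 2017.
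\bibitem[Lu]{Lu} J.~Lurie. \emph{Higher Algebra}. 2017.
\bibitem[Ly]{Ly} V.~Lyubashenko. Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity. \emph{Comm. Math. Phys.} 172, 1995.
\bibitem[Mc]{Mc} R.~McRae. Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras. arXiv:2611.17732.
\bibitem[MW1]{MW} L.~M\"uller, L.~Woike. Cyclic framed little disks algebras, Grothendieck--Verdier duality and handlebody group representations. \emph{Q. J. Math.} 74, 2023.
\bibitem[MW2]{MWd} L.~M\"uller, L.~Woike. The diffeomorphism group of the solid closed torus and Hochschild homology. \emph{Proc. Amer. Math. Soc.} 151, 2023.
\bibitem[Ne]{Ne} C.~Negron. 3-dimensional TQFTs from derived categories of quantum group representations. arXiv:2608.10285.
\bibitem[SaW]{SaW} P.~Salvatore, N.~Wahl. Framed discs operads and Batalin--Vilkovisky algebras. \emph{Q. J. Math.} 54, 2003.
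\bibitem[SW]{SW} C.~Schweigert, L.~Woike. Homotopy coherent mapping class group actions and excision for Hochschild complexes of modular categories. \emph{Adv. Math.} 386, 2021. arXiv:2004.14343.
\bibitem[Sh]{Sh} K.~Shimizu. Non-degeneracy conditions for braided finite tensor categories. \emph{Adv. Math.} 355, 2019.
\bibitem[Wo]{Wo} L.~Woike. Reflection equivariance and the Heisenberg picture for spaces of conformal blocks. arXiv:2507.22820.
\end{thebibliography}
\end{document}
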